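\documentclass[preprint]{elsarticle}
\usepackage{proof}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Linc}{{\rm Linc}^-}
\newcommand{\Seq}[2]{#1\longrightarrow #2}
\newcommand{\Lr}[1]{{#1}{\cal L}}
\newcommand{\Rr}[1]{{#1}{\cal R}}
\newcommand{\eqL}{\Lr{\rm eq}}
\newcommand{\eqR}{\Rr{\rm eq}}
\newcommand{\indL}{\Lr{\rm I}}
\newcommand{\indR}{\Rr{\rm I}}
\newcommand{\coindL}{\Lr{\rm CI}}
\newcommand{\coindR}{\Rr{\rm CI}}
\newcommand{\init}{\mathit{init}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\subst}{\mathit{subst}}
\newcommand{\defmu}{\stackrel{\mu}{=}}
\newcommand{\defnu}{\stackrel{\nu}{=}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\passes}{\mathrel{\triangleright}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\Vscr}{\mathcal{V}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
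\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\def\qed{\hfill$\Box$}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Cut Elimination for a Logic with\\ Induction and Co-induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logics of definitions are used to reason about systems specified by inference rules. Tiu and Momigliano proved cut elimination for one such logic, $\Linc$, an intuitionistic sequent calculus with free equality and with inductive and co-inductive definitions that need not be monotone. We give a short, self-contained proof of their theorem. Following Maehara and Okada, we interpret formulae as sets of contexts. The interpretation is set up so that its stability under substitution and its link with cut-free derivability hold by definition. Reducibility candidates then need no closure conditions, no derivation has to be transformed, and the theorem follows from one structural induction on derivations.
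\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Type systems, operational semantics and transition systems are usually presented by inference rules, and their properties are established by case analysis, induction and co-induction. Logics of \emph{definitions}~\cite{SH93,MM00} build these forms of reasoning into the sequent calculus. In the logic $\Linc$ of Tiu and Momigliano~\cite{TM}, syntax is represented by simply typed $\lambda$-terms, equality is analysed by unification, and predicates may be defined inductively or co-inductively. Its basic meta-theorem is cut elimination~\cite[Corollary~23]{TM}: for any fixed definition, every derivable sequent has a cut-free derivation. Consistency is a consequence.

The proof in~\cite{TM} is long. It specifies a reduction for each configuration of a cut, and defines how terms and predicates are substituted into derivations. It then introduces normalizable derivations with their ordinal degrees, and Girard-style reducibility candidates~\cite{GLT} subject to six closure conditions. Twenty lemmas precede a main lemma, which is proved by lexicographic induction on a measure with three components.

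The purpose of this paper is to prove the same theorem without that machinery. We keep the whole logic: higher-order terms, the infinitely branching equality rule, non-monotone definitions, and end sequents with free variables and parameters. The proof consists of four short lemmas and a soundness argument with one case for each inference rule. It relies on no other cut elimination or proof normalization theorem, and all it uses about cut-free derivability is closure under the cut-free rules. Since cut reductions play no part, we do not reprove the termination of the particular reductions through which~\cite{TM} reaches the theorem.

Our starting point is the method of Maehara~\cite{Maehara} and Okada~\cite{Okada}, which has been applied to propositional linear logics with fixed points in~\cite{DJS,SGS}. One assigns to each formula $A$ a set $\sem{A}$ of contexts such that all rules, cut included, are sound, and such that
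\begin{equation}
\label{eq:okada}
A \in \sem{A} \subseteq \{\Delta \mid \Seq{\Delta}{A} \hbox{ has a cut-free derivation}\}.
\end{equation}
Ordinarily (\ref{eq:okada}) is imposed on candidates and then extended to all formulae by an induction. For $\Linc$ the equality rule adds a second requirement, stability under substitution. We obtain both at once from the definition of $\sem{A}$. We start with the set of contexts suggested by the right rule for $A$, and close it by a double orthogonal that involves all instances of $A$ and both sides of the axiom $\Seq{A}{A}$. The two requirements then hold \emph{whatever the initial set was}. A candidate can therefore be an arbitrary family of sets of contexts, and a defined predicate is interpreted by a plain intersection or union over candidates.

Section~\ref{sec:linc} recalls the logic. Section~\ref{sec:cand} adds candidates to its syntax. Section~\ref{sec:ce} defines the interpretation (Subsection~\ref{sec:red}), constructs the candidates we need (Subsection~\ref{sec:inv}) and proves cut elimination (Subsection~\ref{sec:proof}). Section~\ref{sec:related} compares the argument with earlier ones.

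\section{The Logic $\Linc$}
\label{sec:linc}

\begin{figure}[t]
\[
\infer[\init]{\Seq{C}{C}}{}
\qquad
\infer[\Lr{c}]{\Seq{A,\Gamma}{C}}{\Seq{A,A,\Gamma}{C}}
\qquad
\infer[\Lr{w}]{\Seq{A,\Gamma}{C}}{\Seq{\Gamma}{C}}
\qquad
\infer[\subst]{\Seq{\Gamma}{C}}{\{\Seq{\Gamma\theta}{C\theta}\}_\theta}
\]
\[
\infer[\mc]{\Seq{\Gamma_1,\ldots,\Gamma_n,\Gamma}{C}}
{\Seq{\Gamma_1}{A_1} & \cdots & \Seq{\Gamma_n}{A_n} & \Seq{A_1,\ldots,A_n,\Gamma}{C}}
\]
\[
\begin{array}{c@{\qquad\qquad}c}
\infer[\Lr{\bot}]{\Seq{\bot,\Gamma}{C}}{}
&
\infer[\Rr{\top}]{\Seq{\Gamma}{\top}}{}
\\[1.5ex]
\infer[\Lr{\land}]{\Seq{A_1\land A_2,\Gamma}{C}}{\Seq{A_i,\Gamma}{C}}
&
\infer[\Rr{\land}]{\Seq{\Gamma}{A_1\land A_2}}{\Seq{\Gamma}{A_1} & \Seq{\Gamma}{A_2}}
\\[1.5ex]
\infer[\Lr{\lor}]{\Seq{A_1\lor A_2,\Gamma}{C}}{\Seq{A_1,\Gamma}{C} & \Seq{A_2,\Gamma}{C}}
&
\infer[\Rr{\lor}]{\Seq{\Gamma}{A_1\lor A_2}}{\Seq{\Gamma}{A_i}}
\\[1.5ex]
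\infer[\Lr{\supset}]{\Seq{A_1\supset A_2,\Gamma}{C}}{\Seq{\Gamma}{A_1} & \Seq{A_2,\Gamma}{C}}
&
\infer[\Rr{\supset}]{\Seq{\Gamma}{A_1\supset A_2}}{\Seq{A_1,\Gamma}{A_2}}
\\[1.5ex]
\infer[\Lr{\forall}]{\Seq{\forall x.P\,x,\Gamma}{C}}{\Seq{P\,t,\Gamma}{C}}
&
\infer[\Rr{\forall}]{\Seq{\Gamma}{\forall x.P\,x}}{\Seq{\Gamma}{P\,y}}
\\[1.5ex]
\infer[\Lr{\exists}]{\Seq{\exists x.P\,x,\Gamma}{C}}{\Seq{P\,y,\Gamma}{C}}
&
\infer[\Rr{\exists}]{\Seq{\Gamma}{\exists x.P\,x}}{\Seq{\Gamma}{P\,t}}
\\[1.5ex]
\infer[\eqL]{\Seq{s=t,\Gamma}{C}}{\{\Seq{\Gamma\rho}{C\rho}\mid s\rho =_{\beta\eta} t\rho\}}
&
\infer[\eqR]{\Seq{\Gamma}{t=t}}{}
\end{array}
\]
\noindent\emph{Rules for a clause} $p\,\vec x\defmu B\,p\,\vec x$:
\[
\infer[\indL]{\Seq{p\,\vec t,\Gamma}{C}}{\Seq{B\,S\,\vec y}{S\,\vec y} & \Seq{S\,\vec t,\Gamma}{C}}
\qquad
\infer[\indR]{\Seq{\Gamma}{p\,\vec t}}{\Seq{\Gamma}{B\,X^p\,\vec t}}
\qquad
\infer[\indR_p]{\Seq{\Gamma}{X^p\,\vec t}}{\Seq{\Gamma}{B\,X^p\,\vec t}}
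\]
\noindent\emph{Rules for a clause} $p\,\vec x\defnu B\,p\,\vec x$:
\[
\infer[\coindR]{\Seq{\Gamma}{p\,\vec t}}{\Seq{\Gamma}{S\,\vec t} & \Seq{S\,\vec y}{B\,S\,\vec y}}
\qquad
\infer[\coindL]{\Seq{p\,\vec t,\Gamma}{C}}{\Seq{B\,X^p\,\vec t,\Gamma}{C}}
\qquad
\infer[\coindL_p]{\Seq{X^p\,\vec t,\Gamma}{C}}{\Seq{B\,X^p\,\vec t,\Gamma}{C}}
\]
\caption{The sequent calculus $\Linc$, with the auxiliary rule $\subst$ of~\cite{TM}.}
\label{fig:linc}
\end{figure}

\emph{Terms} are simply typed $\lambda$-terms built from constants and variables whose types do not mention the type $o$ of formulae. There are infinitely many variables of each such type. All expressions are well typed and are identified up to $\alpha\beta\eta$-conversion. Every predicate symbol $p:\tau_1\to\cdots\to\tau_n\to o$ comes with infinitely many \emph{parameters} $X^p, Y^p,\ldots$ of the same type. \emph{Formulae} are given by
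\[
A ::= X^p\,\vec t \mid p\,\vec t \mid s=t \mid \bot \mid \top \mid A\land A \mid A\lor A \mid A\supset A \mid \forall x.A \mid \exists x.A .
\]
An \emph{abstraction} is an expression $\lambda\vec x.A$. It is \emph{closed} if it has no free variables, though it may contain parameters. A \emph{context} is a finite multiset of formulae. \emph{Substitutions} $\theta,\rho,\sigma$ map variables to terms and are written in postfix position.

\begin{definition}
A \emph{definition} is a finite set of inductive clauses $p\,\vec x\defmu B\,p\,\vec x$ and co-inductive clauses $p\,\vec x\defnu B\,p\,\vec x$, at most one for each $p$. The operator $B$ is closed and contains neither $p$ nor any parameter. Mutual recursion is excluded: the relation ``$q$ occurs in the operator of $p$'' has no cycles.\footnote{This is the form in which the restriction is used in~\cite[Lemma~1]{TM}. Cycles of every length have to be excluded, since $p\defmu q\supset\bot$, $q\defmu r$, $r\defmu p$ would make $\bot$ derivable.}
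\end{definition}

No positivity condition is placed on $B$. We fix a definition from now on, and $B$ always denotes the operator of the predicate $p$ under discussion.

Derivations are well-founded trees built from the rules of Figure~\ref{fig:linc}, under the following side conditions. In $\Rr{\forall}$ and $\Lr{\exists}$, the variable $y$ is not free in the conclusion. In $\indR$ and $\coindL$, the parameter $X^p$ does not occur in the conclusion. In $\indL$ and $\coindR$, the \emph{invariant} $S$ is an abstraction of the type of $p$, and $\vec y$ are distinct variables free neither in $S$ nor in the conclusion. We write $\Inv_p(S)$ for the premise that contains $\vec y$. Thus $\Inv_p(S)$ is $\Seq{B\,S\,\vec y}{S\,\vec y}$ if $p$ is inductive and $\Seq{S\,\vec y}{B\,S\,\vec y}$ if $p$ is co-inductive.

We call a derivation \emph{cut-free} if it uses neither $\mc$ nor $\subst$, and write $\Gamma\vdash C$ if $\Seq{\Gamma}{C}$ has a cut-free derivation.

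\section{Candidates and extended formulae}
\label{sec:cand}

Parameters will be instantiated by abstractions that carry an interpretation with them. It is convenient to treat these as new predicate constants.

\begin{definition}[Candidates]
\label{def:cand}
A \emph{candidate} of type $\vec\tau\to o$ is a pair $K=(S,\Vscr)$, where $S$ is a closed abstraction of that type and $\Vscr$ is any function from tuples of terms of types $\vec\tau$ to sets of contexts. \emph{Extended formulae} are generated like formulae, with atoms $K\,\vec t$ in place of the atoms $X^p\,\vec t$. The \emph{erasure} $A^\circ$ of an extended formula or abstraction $A$ is obtained by replacing each candidate with its first component. A \emph{candidate predicate} is a partial application $R=K\,\vec w$ of a candidate to zero or more terms.
\end{definition}

Substitutions leave candidates unchanged, so $(K\,\vec w)\theta=K\,(\vec w\theta)$. As first components are closed, $(A\theta)^\circ=A^\circ\theta$. Contexts and sequents always consist of ordinary formulae, so Definition~\ref{def:cand} is not circular.

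\begin{remark}[Closed invariants]
The arguments $\vec w$ serve only to accommodate invariants with free variables. The proof in~\cite{TM} treats invariants as closed. For the calculus in which they are required to be closed, allow only empty $\vec w$ in candidate predicates. Everything below then applies word for word, and every invariant it produces is closed.
\end{remark}

\begin{definition}[Size]
The \emph{size} of an extended formula is defined as follows. For a defined predicate $p$, the size of $p\,\vec t$ is one more than the size of $B\,K\,\vec t$, for any candidate $K$ of the type of $p$. All other atoms, equations, $\top$ and $\bot$ have size $1$. A binary connective or a quantifier adds $1$ to the total size of its immediate subformulae.
\end{definition}

This is well defined because there is no mutual recursion. The size does not depend on the terms or the particular candidates that occur in the formula.

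\section{Cut elimination for $\Linc$}
\label{sec:ce}

The obstacle to a Gentzen-style argument is a cut between $\indR$ and $\indL$, or its co-inductive dual. One side proves $B\,X^p\,\vec t$ for a new parameter, while the other uses an invariant $S$ of unbounded size. We shall read the former as a statement about \emph{all} candidate predicates closed under $B$, and show that the latter supplies one of them. Candidates have size $1$, so the size of $S$ never matters.

\subsection{Reducible contexts}
\label{sec:red}

We use sequents as tests for contexts. A context $\Delta$ \emph{passes} the sequent $e=(\Seq{\Sigma}{D})$, written $\Delta\passes e$, if $\Delta,\Sigma\vdash D$. A set on either side of $\passes$ means that the relation holds for all its members. A formula is identified with the context consisting of it alone, and $\Ctx$ is the set of all contexts.

\begin{definition}[Reducibility]
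\label{def:red}
To each extended formula $A$ we assign a set $V(A)$ of \emph{canonical contexts}, a set $T(A)$ of \emph{tests} and a set $\sem{A}$ of \emph{reducible contexts}. The last two are defined in the same way for all formulae:
\begin{align*}
T(A) &= \{\Seq{}{A^\circ}\}\ \cup\ \{\,e \mid V(A\theta)\passes e\theta \hbox{ and } A^\circ\theta\passes e\theta, \hbox{ for every }\theta\,\},\\
\sem{A} &= \{\,\Delta \mid \Delta\theta\passes T(A\theta) \hbox{ for every }\theta\,\}.
\end{align*}
We call $\Seq{}{A^\circ}$ the \emph{identity test} of $A$. Canonical contexts are defined by cases:
\begin{align*}
V(K\,\vec t) &= \Vscr(\vec t) \ \hbox{ if } K=(S,\Vscr), &
V(p\,\vec t) &= \emptyset \ \hbox{ if $p$ is undefined},\\
V(\top) &= V(t=t) = \Ctx, &
V(\bot) &= V(s=t) = \emptyset \ \hbox{ if } s\neq_{\beta\eta}t,\\
V(A_1\land A_2) &= \sem{A_1}\cap\sem{A_2}, &
V(A_1\lor A_2) &= \sem{A_1}\cup\sem{A_2},\\
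V(\forall x.P\,x) &= \textstyle\bigcap_u \sem{P\,u}, &
V(\exists x.P\,x) &= \textstyle\bigcup_u \sem{P\,u},\\
V(p\,\vec t) &= \textstyle\bigcap_R \sem{B\,R\,\vec t\,} \ \hbox{ if $p$ is inductive}, &
V(p\,\vec t) &= \textstyle\bigcup_R \sem{R\,\vec t\,} \ \hbox{ if $p$ is co-inductive},
\end{align*}
\[
V(A_1\supset A_2) = \{\,\Delta \mid (\Delta,\Delta')\in\sem{A_2} \hbox{ for every } \Delta'\in\sem{A_1}\,\}.
\]
Here $u$ ranges over all terms, open or closed, of the type of $x$, and $R$ ranges over the candidate predicates admissible for $p$. A candidate predicate $R$ of the type of $p$ is \emph{admissible for $p$} if, for all $\theta$ and $\vec u$,
\[
\sem{B\,(R\theta)\,\vec u}\subseteq\sem{(R\theta)\,\vec u} \ \hbox{ when $p$ is inductive},
\qquad
\sem{(R\theta)\,\vec u}\subseteq\sem{B\,(R\theta)\,\vec u} \ \hbox{ when $p$ is co-inductive}.
\]
Nothing is required when $p$ is undefined.
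\end{definition}

The definition is by recursion on size. For formulae of a given size we first define $V$, whose clauses, admissibility included, mention $\sem{\cdot}$ only at smaller sizes. We then define $T$, and finally $\sem{\cdot}$. Observe that if $R$ is admissible for $p$, then so is every $R\theta$.

The next lemma makes no use of the clauses for $V$.

\begin{lemma}
\label{lm:basic}
Let $A$ be an extended formula.
\begin{enumerate}
\item[(a)] If $\Delta\in\sem{A}$, then $\Delta\theta\in\sem{A\theta}$ and $(\Delta,\Delta')\in\sem{A}$ for all $\theta$ and $\Delta'$. If $e\in T(A)$, then $e\theta\in T(A\theta)$ for all $\theta$.
\item[(b)] $\sem{A}\passes T(A)$. In particular, $\Delta\vdash A^\circ$ for every $\Delta\in\sem{A}$.
\item[(c)] $A^\circ\in\sem{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substitutions compose, they send identity tests to identity tests, and $\vdash$ is closed under weakening. (b) Take the identity substitution in the definition of $\sem{A}$. The second claim is the case of the identity test. (c) For every $\theta$, the context $A^\circ\theta=(A\theta)^\circ$ passes the identity test of $A\theta$ by $\init$, and passes the other members of $T(A\theta)$ by their definition. \qed
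\end{proof}

\subsection{Parameters and invariants}
\label{sec:inv}

We need admissible candidate predicates of two kinds. Those of the first kind represent parameters, and come from the rules $\indR_p$ and $\coindL_p$.

\begin{lemma}
\label{lm:param}
For every parameter $X=X^p$ there is a candidate $\widehat X$, admissible for $p$, whose erasure is $X$.
\end{lemma}
\begin{proof}
Since $\widehat X\theta=\widehat X$, there is one inclusion to check for each $\vec u$.

If $p$ is inductive, let $\widehat X=(X,\ \vec u\mapsto\{\Delta\mid\Delta\vdash X\,\vec u\})$, and let $\Delta\in\sem{B\,\widehat X\,\vec u}$. For every $\theta$, Lemma~\ref{lm:basic} gives $\Delta\theta\vdash B\,X\,(\vec u\theta)$, so $\Delta\theta\vdash X\,(\vec u\theta)$ by $\indR_p$. Thus $\Delta\theta$ passes the identity test of $\widehat X\,(\vec u\theta)$. It also belongs to $V(\widehat X\,(\vec u\theta))$, so it passes the other tests. Hence $\Delta\in\sem{\widehat X\,\vec u}$.

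Otherwise let $\widehat X=(X,\ \vec u\mapsto\emptyset)$. Suppose that $p$ is co-inductive, and let $e\in T(B\,\widehat X\,\vec u)$. For every $\theta$, Lemma~\ref{lm:basic} gives $B\,X\,(\vec u\theta)\passes e\theta$, so $X\,(\vec u\theta)\passes e\theta$ by $\coindL_p$. Hence $T(B\,\widehat X\,\vec u)\subseteq T(\widehat X\,\vec u)$. As this holds for all $\vec u$, the definition of $\sem{\cdot}$ gives $\sem{\widehat X\,\vec u}\subseteq\sem{B\,\widehat X\,\vec u}$. \qed
\end{proof}

With these candidates at hand, each clause for $V$ provides the premises of the corresponding right rule.

\begin{lemma}
\label{lm:canon}
\begin{enumerate}
\item[(a)] If $R$ is admissible for a defined predicate $p$, then $\Inv_p(R^\circ)$ has a cut-free derivation, for any choice of the variables $\vec y$.
\item[(b)] If $A$ is not of the form $K\,\vec t$, then $V(A)\passes T(A)$.
\end{enumerate}
\end{lemma}
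\begin{proof}
(a) If $p$ is inductive, Lemma~\ref{lm:basic}(c) gives $B\,R^\circ\,\vec y\in\sem{B\,R\,\vec y}\subseteq\sem{R\,\vec y}$, and so $B\,R^\circ\,\vec y\vdash R^\circ\,\vec y$ by Lemma~\ref{lm:basic}(b). If $p$ is co-inductive, exchange the two formulae.

(b) Let $\Delta\in V(A)$. By the definition of $T(A)$, only the identity test needs checking, so we show $\Delta\vdash A^\circ$. We use Lemma~\ref{lm:basic}(b) throughout. If $A$ is $\top$, $t=t$, a conjunction, a disjunction or an existential formula, the right rule applies directly. The other cases in which $V(A)$ can be non-empty are these.
\begin{itemize}
\item $A=A_1\supset A_2$. Since $A_1^\circ\in\sem{A_1}$, we have $\Delta,A_1^\circ\vdash A_2^\circ$. Apply $\Rr{\supset}$.
\item $A=\forall x.P\,x$. For a fresh variable $y$ we have $\Delta\vdash P^\circ\,y$. Apply $\Rr{\forall}$.
\item $A=p\,\vec t$ with $p$ inductive. Choose $X=X^p$ not occurring in $\Delta$. By Lemma~\ref{lm:param}, $\Delta\in\sem{B\,\widehat X\,\vec t\,}$, so $\Delta\vdash B\,X\,\vec t$. Apply $\indR$.
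\item $A=p\,\vec t$ with $p$ co-inductive. We have $\Delta\vdash R^\circ\,\vec t$ for some admissible $R$. Apply $\coindR$, with the second premise given by (a). \qed
\end{itemize}
\end{proof}

\begin{definition}[Validity]
A \emph{valuation} $\iota$ consists of a substitution together with a map sending each parameter $X^p$ to a candidate predicate admissible for $p$. For a formula $A$, the extended formula $A\iota$ is obtained by replacing free variables and parameters simultaneously, avoiding capture, and likewise for terms and abstractions. Put $\sem{\Gamma\iota}=\bigcap_{A\in\Gamma}\sem{A\iota}$, which is $\Ctx$ if $\Gamma$ is empty. A sequent $\Seq{\Gamma}{C}$ is \emph{valid} if $\sem{\Gamma\iota}\subseteq\sem{C\iota}$ for every valuation $\iota$.
\end{definition}

We write $\iota[y\mapsto u]$ and $\iota[X^p\mapsto R]$ for $\iota$ changed at the indicated argument. Applying $\theta$ to all values of $\iota$ gives a valuation $\iota\theta$, with $A(\iota\theta)=(A\iota)\theta$.

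Candidate predicates of the second kind represent invariants.

\begin{lemma}
\label{lm:inv}
If $\Inv_p(S)$ is valid and $\iota$ is a valuation, then there is an $R$, admissible for $p$, such that $\sem{R\,\vec u}=\sem{(S\iota)\,\vec u}$ for all $\vec u$.
\end{lemma}
\begin{proof}
Let $Q=S\iota$, and let $\vec z$ list the free variables of $Q$. Put $R=K\,\vec z$, where
\[
K=\bigl(\lambda\vec z.\,Q^\circ,\ \ (\vec w,\vec u)\mapsto V(Q[\vec w/\vec z]\,\vec u)\bigr).
\]
Write $A\approx A'$ if $A$ and $A'$ have the same erasure and $V(A\sigma)=V(A'\sigma)$ for all $\sigma$. In that case the definitions of $T$ and $\sem{\cdot}$ give $\sem{A\sigma}=\sem{A'\sigma}$ for all $\sigma$. By the clauses for $V$, it follows that the binary connectives preserve $\approx$. So do the quantifiers, because each $(P\sigma)\,u$ is an instance of $P\,y$ for a fresh $y$.

By the choice of $K$, we have $(R\theta)\,\vec u\approx(Q\theta)\,\vec u$ for all $\theta$ and $\vec u$. Induction on the body of $B$ then yields $B\,(R\theta)\,\vec u\approx B\,(Q\theta)\,\vec u$. Therefore
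\[
\sem{(R\theta)\,\vec u}=\sem{(Q\theta)\,\vec u}
\qquad\hbox{and}\qquad
\sem{B\,(R\theta)\,\vec u}=\sem{B\,(Q\theta)\,\vec u}.
\]
Since $\vec y$ are not free in $S$, validity of $\Inv_p(S)$ at the valuation $(\iota\theta)[\vec y\mapsto\vec u]$ is exactly the inclusion between these two sets that admissibility requires. \qed
\end{proof}

This is the impredicative step of the proof: $K$ is defined from $V$, and is one of the candidates over which the definition of $V$ quantifies.

\subsection{Cut elimination}
\label{sec:proof}

\begin{lemma}
\label{lm:main}
Every derivable sequent is valid.
\end{lemma}
\begin{proof}
We argue by induction on the derivation, so we assume that the premises of its last rule are valid. To prove a sequent $\Seq{\Gamma}{C}$ valid, it is enough to show that
\begin{equation}
\label{eq:valid}
\sem{\Gamma\iota}\passes T(C\iota)\quad\hbox{for every valuation }\iota.
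\end{equation}
Indeed, if $\Delta\in\sem{\Gamma\iota}$, then $\Delta\theta\in\sem{\Gamma\iota\theta}$ for every $\theta$ by Lemma~\ref{lm:basic}(a), and (\ref{eq:valid}) at $\iota\theta$ gives $\Delta\theta\passes T(C\iota\theta)$.

\paragraph{\bf CASE I: structural rules, cut and parameters}
The cases $\init$, $\Lr{c}$ and $\Lr{w}$ are immediate, and the conclusion of $\subst$ is one of its premises. For $\mc$, a context in $\sem{(\Gamma_1,\ldots,\Gamma_n,\Gamma)\iota}$ belongs to every $\sem{A_i\iota}$ by the first $n$ premises, and hence to $\sem{C\iota}$ by the last. The rules $\indR_p$ and $\coindL_p$ preserve validity because $X^p\iota$ is admissible for $p$.

\paragraph{\bf CASE II: the remaining right rules}
Let the conclusion be $\Seq{\Gamma}{C}$. By (\ref{eq:valid}) and Lemma~\ref{lm:canon}(b), it suffices to take any $\iota$ and any $\Delta\in\sem{\Gamma\iota}$ and show that $\Delta\in V(C\iota)$. For $\Rr{\top}$, $\eqR$, $\Rr{\land}$, $\Rr{\lor}$ and $\Rr{\exists}$ this is immediate from the clause for $V$ and the premises, if any, at $\iota$.

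\begin{trivlist}
\item[\fbox{$\Rr{\supset}$}]
If $\Delta'\in\sem{A_1\iota}$, then $(\Delta,\Delta')\in\sem{(A_1,\Gamma)\iota}\subseteq\sem{A_2\iota}$, by Lemma~\ref{lm:basic}(a) and the premise.

\item[\fbox{$\Rr{\forall}$}]
For every term $u$, the premise at $\iota[y\mapsto u]$ gives $\Delta\in\sem{(P\iota)\,u}$, as $y$ is not free in the conclusion.

\item[\fbox{$\indR$}]
For every admissible $R$, the premise at $\iota[X^p\mapsto R]$ gives $\Delta\in\sem{B\,R\,(\vec t\iota)}$, as $X^p$ does not occur in $\Gamma$.

\item[\fbox{$\coindR$}]
Take $R$ from Lemma~\ref{lm:inv}. The first premise gives $\Delta\in\sem{(S\,\vec t)\iota}=\sem{R\,(\vec t\iota)}\subseteq V(p\,(\vec t\iota))$.
\end{trivlist}

\paragraph{\bf CASE III: the remaining left rules}
Let the conclusion be $\Seq{A,\Gamma}{C}$, with principal formula $A$. Take any $\iota$, any $\Delta\in\sem{\Gamma\iota}$ and any $e=(\Seq{\Sigma}{D})\in T(C\iota)$, and put $f=(\Seq{\Delta,\Sigma}{D})$. We shall prove
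\[
\hbox{(i)}\quad V(A\iota)\passes f
\qquad\qquad\hbox{and}\qquad\qquad
\hbox{(ii)}\quad (A\iota)^\circ\passes f .
\]
This suffices. By Lemma~\ref{lm:basic}(a), we may apply (i) and (ii) to $\iota\theta$, $\Delta\theta$ and $e\theta$ for every $\theta$, which shows that $f\in T(A\iota)$. If $\Delta$ also belongs to $\sem{A\iota}$, then $\Delta\passes f$, and $\Delta\passes e$ follows by contraction. This is (\ref{eq:valid}) for the conclusion.

Most premises have the form $\Seq{A',\Gamma}{C}$. For such a premise, and any valuation $\iota'$ that agrees with $\iota$ on the free variables and parameters of $\Gamma$ and $C$, we have
\begin{equation}
\label{eq:prem}
\sem{A'\iota'}\passes f,\qquad\hbox{and in particular}\qquad (A'\iota')^\circ\passes f .
\end{equation}
For if $\Delta'\in\sem{A'\iota'}$, then $(\Delta',\Delta)\in\sem{(A',\Gamma)\iota'}\subseteq\sem{C\iota}$, so $(\Delta',\Delta)\passes e$, which means $\Delta'\passes f$. The second claim follows by Lemma~\ref{lm:basic}(c).

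\begin{trivlist}
\item[\fbox{$\Lr{\bot}$, $\Lr{\land}$, $\Lr{\lor}$, $\Lr{\forall}$}]
The set $V(A\iota)$ is contained in the union of the sets $\sem{A'\iota}$, taken over the zero, one or two premises $\Seq{A',\Gamma}{C}$. So (\ref{eq:prem}) gives (i). Applying the same rule to the sequents expressed by $(A'\iota)^\circ\passes f$ gives (ii).

\item[\fbox{$\Lr{\exists}$}]
By (\ref{eq:prem}) at $\iota[y\mapsto u]$, we have $\sem{(P\iota)\,u}\passes f$ for every $u$, which is (i). Taking for $u$ a variable $y'$ free in neither $f$ nor $P\iota$, we get $(P\iota)^\circ\,y'\passes f$, and $\Lr{\exists}$ gives (ii).

\item[\fbox{$\Lr{\supset}$}]
The first premise gives $\Delta\in\sem{A_1\iota}$, and (\ref{eq:prem}) gives $\sem{A_2\iota}\passes f$. If $\Delta'\in V(A\iota)$, then $(\Delta',\Delta)$ belongs to $\sem{A_2\iota}$ and so passes $f$. Contraction yields (i). Moreover $\Delta,\Sigma\vdash(A_1\iota)^\circ$ by Lemma~\ref{lm:basic}, and $(A_2\iota)^\circ\passes f$, so $\Lr{\supset}$ gives (ii).

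\item[\fbox{$\eqL$}]
Let $\sigma$ be any unifier of $s\iota$ and $t\iota$. The substitution part $\rho$ of the valuation $\iota\sigma$ unifies $s$ and $t$, so $\Seq{\Gamma\rho}{C\rho}$ is a premise. Let $\kappa$ be the valuation that is the identity on variables and agrees with $\iota\sigma$ on parameters. Then $(F\rho)\kappa=F\iota\sigma$ for every formula $F$, so this premise at $\kappa$ gives $\sem{\Gamma\iota\sigma}\subseteq\sem{C\iota\sigma}$. By Lemma~\ref{lm:basic}(a) and (b), $\Delta\sigma\passes e\sigma$. Thus $f\sigma$ has a cut-free derivation for every unifier $\sigma$, and $\eqL$ gives (ii). If $V(A\iota)$ is non-empty, the identity substitution is such a unifier. Then $f$ itself has a cut-free derivation, and (i) follows by weakening.

\item[\fbox{$\indL$}]
Take $R$ from Lemma~\ref{lm:inv}. Since $R$ is admissible,
\[
V(p\,(\vec t\iota))\ \subseteq\ \sem{B\,R\,(\vec t\iota)}\ \subseteq\ \sem{R\,(\vec t\iota)}\ =\ \sem{(S\,\vec t)\iota}.
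\]
The last set passes $f$ by (\ref{eq:prem}). This proves (i), and also $R^\circ\,(\vec t\iota)\passes f$ by Lemma~\ref{lm:basic}(c). Now $\indL$ with invariant $R^\circ$ gives (ii), its first premise being supplied by Lemma~\ref{lm:canon}(a).

\item[\fbox{$\coindL$}]
For every admissible $R$ we have $\sem{R\,(\vec t\iota)}\subseteq\sem{B\,R\,(\vec t\iota)}$, and the latter set passes $f$ by (\ref{eq:prem}) at $\iota[X^p\mapsto R]$. This proves (i). Taking $R=\widehat Y$ for a parameter $Y=Y^p$ not occurring in $f$, we get $B\,Y\,(\vec t\iota)\passes f$, and $\coindL$ gives (ii). \qed
\end{trivlist}
\end{proof}

\begin{corollary}[Cut elimination]
\label{cor:ce}
For every definition, the sequents derivable in $\Linc$ are exactly those derivable without $\mc$ and $\subst$.
\end{corollary}
\begin{proof}
Let $\Seq{\Gamma}{C}$ be derivable. Let $\iota$ be the identity on variables and send each parameter $X$ to $\widehat X$. By Lemma~\ref{lm:param}, this is a valuation and $(A\iota)^\circ=A$ for every formula $A$. Lemma~\ref{lm:basic}(c) and (a) give $\Gamma\in\sem{\Gamma\iota}$. Hence $\Gamma\in\sem{C\iota}$ by Lemma~\ref{lm:main}, and $\Gamma\vdash C$ by Lemma~\ref{lm:basic}(b). The converse is trivial. \qed
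\end{proof}

\begin{corollary}[Consistency]
There is no formula $C$ for which both $\Seq{}{C}$ and $\Seq{}{C\supset\bot}$ are derivable.
\end{corollary}
\begin{proof}
Otherwise a multicut with the derivable sequent $\Seq{C,C\supset\bot}{\bot}$ would derive $\Seq{}{\bot}$. No rule other than $\mc$ and $\subst$ has this conclusion, contradicting Corollary~\ref{cor:ce}. \qed
\end{proof}

\section{Related work and conclusions}
\label{sec:related}

Reducibility arguments for inductive definitions go back to Martin-L\"of~\cite{ML}, and McDowell and Miller~\cite{MM00} carried them over to a sequent calculus with definitions. The theorem proved here is due to Tiu and Momigliano~\cite{TM}, whose proof is the only earlier one for $\Linc$ that we know. We use none of their lemmas, but we keep two of their ideas. One is the second-order reading of defined predicates: our clauses for $V(p\,\vec t)$ and our notion of admissibility are counterparts of their clauses {\bf P4} and {\bf P5} and their definitional closure. The other, already present in~\cite{MM00}, is to quantify over substitutions in order to cope with unification. The saving comes from working with sets of contexts in place of sets of derivations. Soundness of cut becomes transitivity of inclusion, and the commutative cases of cut reduction are replaced by the single step from the test $e$ to the test $f$ in Lemma~\ref{lm:main}.

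Pairing an abstraction with a possible semantic value is the device of Takahashi~\cite{Takahashi} and Prawitz~\cite{Prawitz}, and it reappears in Girard's candidates~\cite{GLT}. Closure under a double orthogonal is familiar from phase semantics~\cite{Girard87}. Proofs of cut elimination based on~(\ref{eq:okada}) are due to Maehara~\cite{Maehara} and Okada~\cite{Okada}, and Terui~\cite{Terui} gives an account for second-order intuitionistic logic.

The closest arguments to ours are those of De, Jafarrahmani and Saurin~\cite{DJS} and of Suzuki, Grellois and Sano~\cite{SGS}, who extend Okada's method to least and greatest fixed points in classical and intuitionistic multiplicative-additive linear logic, respectively. Both logics are propositional and have only positive fixed points, so these results do not cover $\Linc$. The proof in~\cite{SGS} introduces a class of phase models, proves inversion, functoriality and monotonicity lemmas, and establishes the two halves of~(\ref{eq:okada}) by a simultaneous induction on formulae. None of these steps is needed here. What we add to the method is the form of $T(A)$ and $\sem{A}$ in Definition~\ref{def:red}, which removes the conditions on candidates, together with the treatment of $\eqL$ and of parameters.

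Baelde and Miller~\cite{BM} obtain cut elimination for linear logic with fixed points by a translation into second-order linear logic. That route depends on cut elimination for the target logic, where the impredicative argument still has to be made. Direct normalization proofs were given by Baelde~\cite{Baelde}, using orthogonality between derivations, and by Baelde and Nadathur~\cite{BN}, for natural deduction modulo. Both treat equality and monotone fixed points, and both analyse a reduction relation defined with the help of a functoriality construction. Like~\cite{TM}, they yield information on the behaviour of reductions that our argument does not. Brotherston and Simpson~\cite{BS} prove cut elimination through completeness for a classical logic with inductive definitions. Guermond~\cite{Guermond} proves consistency of a logic with weakly stratified definitions, induction and the $\nabla$-quantifier by reducibility in a ground version of the calculus.

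\medskip

We have shown that cut elimination for $\Linc$ follows from a single soundness argument, once the identity axiom and substitution are built into the interpretation of formulae. One motivation of~\cite{TM} was to prepare for extensions with $\nabla$. We have not treated these, and it would be interesting to see whether closing tests under permutations of nominal constants, as well as under substitutions, is enough to cover them.

\end{document}
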